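\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\BF}{\mathbb F}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\CA}{\mathcal A}
\newcommand{\CO}{\mathcal O}
\newcommand{\CW}{\mathcal W}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Newton polygons and Ekedahl--Oort types over $\BF_p$]{On Newton polygons and Ekedahl--Oort types over the prime field}
\author{Claude}
\date{Autonomous unpublished manuscript}

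\begin{abstract}
The Newton polygon and the Ekedahl--Oort type are the two basic discrete invariants of a principally polarized abelian variety in characteristic $p$. We prove that every pair of these invariants which occurs over some field already occurs over $\BF_p$, for all $p$ and in all dimensions. The same holds at every parahoric level. The corresponding statement for $p$-divisible groups is false.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We begin by formulating a rationality question for the strata of Siegel modular varieties, and recall what is known about it. We then state our main result, which answers it for every prime and every dimension.

Let $p$ be a prime and let $g\geq 1$. Let $\CA_g$ be the moduli stack over $\BF_p$ of principally polarized abelian varieties of dimension $g$. To a point $(A,\lambda)$ one attaches its \emph{Newton polygon}, which records the geometric isogeny class of $A[p^\infty]$, and its \emph{Ekedahl--Oort type} (EO type), which records the geometric isomorphism class of $A[p]$. Let $\CA_{g,I}$ be the stack with Iwahori level structure at $p$. Its points have a Newton polygon and a \emph{Kottwitz--Rapoport type} (KR type), cf.\ \cite{NG} and \S\ref{setup}. The EKOR types of He and Rapoport \cite{HR} interpolate between EO types and KR types at the intermediate parahoric levels.

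\begin{question}\label{question}
Does every non-empty stratum defined by these invariants contain a point over the prime field $\BF_p$?
\end{question}

For the Newton polygon alone, and without polarizations, this is a form of Manin's problem. It was solved by Honda and Serre by writing down Weil numbers, cf.\ \cite{Ta}. Principal polarizations do not come for free, since an isogeny class over a finite field need not contain a principally polarized member \cite{Ho,HMNR}. Over $\bar\BF_p$, Oort proved that all $2^g$ EO types occur \cite{Oo}. Over $\BF_p$, the closest result known to us is due to Pries and Ulmer \cite{PU}: every truncated Barsotti--Tate group of level one is, geometrically, a \emph{direct factor} of the $p$-torsion of a Jacobian over $\BF_p$. The dimension of this Jacobian is in general much larger than $g$. The Lang--Weil estimate does not answer the question even for large $p$, because the strata vary with $p$, and many of them have a number of components which grows with $p$.

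\begin{theorem}\label{main} Let $p$ be any prime and let $g\geq 1$.

\smallskip

\noindent (i) Let $(A,\lambda)$ be a principally polarized abelian variety of dimension $g$ over a field of characteristic $p$. Then there is a principally polarized abelian variety over $\BF_p$ with the same Newton polygon and the same EO type. In particular, all $2^g$ EO types occur over $\BF_p$.

\smallskip

\noindent (ii) Every non-empty intersection of a Newton stratum and a KR stratum in $\CA_{g,I}$ has a point over $\BF_p$.

\smallskip

\noindent (iii) At every parahoric level, every non-empty intersection of a Newton stratum and an EKOR stratum has a point over $\BF_p$.
\end{theorem}

A point over $\BF_p$ always means an object defined over $\BF_p$, and not merely a point of the coarse moduli space. Assertion (ii) follows from Lemma \ref{points} and Proposition \ref{reduction}. Assertions (i) and (iii) are deduced from it in \S\ref{proofmain}.

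It is a delicate problem to decide which of these intersections are non-empty, cf.\ \cite{Vi,He1}, and \cite{Mu,Sh} for recent work on the supersingular case. Our proof does not need the answer.

The $p$-torsion cannot be replaced in (i) by the whole $p$-divisible group, even when the latter is defined over $\BF_p$.

\begin{theorem}\label{second}
Let $p\geq 17$. There is a principally quasi-polarized supersingular $p$-divisible group $X$ of height $4$ over $\BF_p$ which is not isomorphic over $\bar\BF_p$ to $A[p^\infty]$ for any abelian surface $A$ over $\BF_p$.
\end{theorem}

Since $X$ is supersingular, it does come from a principally polarized surface over $\bar\BF_p$. Hence $\CA_2$ contains a non-empty central leaf, defined over $\BF_p$, without a point over $\BF_p$.

Here is the idea of the proof of Theorem \ref{main}. Over $\BF_p$ the Frobenius of a Dieudonn\'e module is linear. We therefore look for a $p$-adic symplectic similitude which lies in a given Iwahori double coset and which comes from an abelian variety. The reduction method of Deligne and Lusztig \cite{DL}, in the affine form due to G\"ortz, He and Nie \cite{GH,HN,He1}, applies in the same way to $\sigma$-conjugacy over a large field and to ordinary conjugacy over $\BQ_p$. For an algebraically closed residue field this parallel was used by He \cite{He2}. It leaves us with the task of realizing the Newton polygon of a monomial matrix. We show that the coset of such a matrix contains elements with an arbitrary characteristic polynomial of the right slope on each cycle. We then choose these polynomials in such a way that there is no obstruction to a principal polarization.

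The sections are arranged as follows. Section 2 translates the problem into linear algebra. Section 3 contains the local construction. In section 4 we give a criterion for a polarized isocrystal to come from an abelian variety, and in section 5 we exhibit enough Weil polynomials which satisfy it. These results are combined in section 6. Sections 7 and 8 contain the proofs of the two theorems.

Let us end with some remarks on the scope of the result. We have not seen Question \ref{question} recorded as a conjecture. We produce one point in each intersection, and say nothing about its individual irreducible components. Our abelian varieties are usually not simple, and we do not know when they can be taken to be Jacobians. It would be interesting to know whether the analogue of Theorem \ref{main} holds for unitary Shimura varieties at an inert prime, with $\BF_{p^2}$ in place of $\BF_p$.

\bigskip

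\noindent{\bf Notation} The prime $p=2$ is allowed everywhere. The $p$-adic valuation is denoted by $\val$, with $\val(p)=1$. For a perfect field $k$ of characteristic $p$ we put $L_k=W(k)[1/p]$, with Frobenius $\sigma$. Dieudonn\'e modules are contravariant. A \emph{Weil polynomial} is a monic polynomial in $\BZ[T]$ all of whose complex roots have absolute value $\sqrt p$.

\section{The set up}\label{setup}

A \emph{polarized isocrystal} over a perfect field $k$ is a triple $(N,\psi,F)$, where $(N,\psi)$ is a symplectic space over $L_k$ and $F$ is a $\sigma$-linear bijection with $\psi(Fy,Fz)=p\,\sigma(\psi(y,z))$. For $k=\BF_p$, the map $F$ is a similitude with multiplier $p$, and its slopes are the valuations of its eigenvalues. A \emph{$\BQ$-polarization} of an abelian variety $A$ is an element $\lambda\in\Hom(A,A^\vee)\otimes\BQ$ of which a positive multiple is a polarization. It makes $M(A)[1/p]$ into a polarized isocrystal $N(A,\lambda)$.

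Let $V=\BQ_p^{2g}$, with basis $e_1,\ldots,e_{2g}$. Let $\psi$ be the alternating form with $\psi(e_i,e_{2g+1-i})=1$ for $i\leq g$, and $\psi(e_i,e_j)=0$ for $i+j\neq 2g+1$. Define $e_j$ for all $j\in\BZ$ by $e_{j+2g}=pe_j$, and let $\Lambda_i$ be the $\BZ_p$-span of the $e_j$ with $j>i$. Then
\begin{equation}\label{chain}
\Lambda_{i+1}\subset\Lambda_i \text{ has colength one},\qquad \Lambda_{i+2g}=p\Lambda_i,\qquad \Lambda_i^*=\Lambda_{-i},
\end{equation}
where $*$ denotes the dual lattice. Let $G=\mathrm{Sp}(V,\psi)$. The group $G(L_k)$ acts transitively on the chains of lattices in $V\otimes L_k$ with the properties \eqref{chain}. Let $I_k$ be the stabilizer of $\Lambda_\bullet\otimes W(k)$, and let $I=I_{\BF_p}$.

Let $\widetilde W$ be the group of monomial similitudes of $V$ with multiplier in $p^{\BZ}$, modulo the diagonal matrices in $G(\BZ_p)$. This is the extended affine Weyl group of $\mathrm{GSp}_{2g}$. We denote by $S$ its set of simple reflections, by $\ell$ its length function, and by $\dot x$ a representative of $x\in\widetilde W$. We write $I_kxI_k$ for $I_k\dot xI_k$. For $s\in S$ we have
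\begin{equation}\label{rule}
I_kxI_k\cdot I_ksI_k=
\begin{cases}
I_kxsI_k&\text{if }\ell(xs)>\ell(x),\\
I_kxsI_k\cup I_kxI_k&\text{if }\ell(xs)<\ell(x),
\end{cases}
\end{equation}
and similarly with $s$ on the left. This is valid for every $k$, including $\BF_2$. Let $\CW\subset\widetilde W$ be the set of elements with multiplier $p$. The set of similitudes of $V\otimes L_k$ with multiplier $p$ is the disjoint union of the $I_kxI_k$ for $x\in\CW$.

A point of $\CA_{g,I}(k)$ is a principally polarized abelian variety $(A,\lambda)$ over $k$, together with a flag of isotropic subgroup schemes $H_1\subset\ldots\subset H_g\subset A[p]$, where $H_i$ has order $p^i$. By Dieudonn\'e theory, the flag amounts to a chain $M_\bullet$ in $N(A,\lambda)$ with the properties \eqref{chain}, such that $M_0=M(A)$ and
\begin{equation}\label{stable}
pM_i\subset FM_i\subset M_i\quad\text{for all } i.
\end{equation}
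Identify $M_\bullet$ symplectically with $\Lambda_\bullet\otimes W(k)$. Then $F=b\sigma$, with $b\in I_kxI_k$ for a unique $x\in\CW$. This element $x$ is the \emph{KR type} of the point. (Other conventions change the labels, but not the strata.) Note that the validity of \eqref{stable} depends only on $x$.

\begin{definition}
A polarized isocrystal over $\BF_p$ is \emph{realizable} if it is isomorphic to $N(A,\lambda)$, where $A$ is an abelian variety over $\BF_p$ and $\lambda$ is a $\BQ$-polarization which induces a perfect pairing on the Tate module $T_lA$ for every prime $l\neq p$. A similitude $\gamma$ of $V$ with multiplier $p$ is \emph{realizable} if $(V,\psi,\gamma)$ is.
\end{definition}

An orthogonal sum of realizable isocrystals is realizable. Realizability of $\gamma$ is invariant under conjugation by $G(\BQ_p)$.

\begin{lemma}\label{points}
Let $x$ be the KR type of a point of $\CA_{g,I}(k)$, and let $\gamma\in IxI$ be realizable. Then there is a point of $\CA_{g,I}(\BF_p)$ whose KR type is $x$ and whose Newton polygon is that of $\gamma$.
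\end{lemma}

\begin{proof}
Identify $(V,\psi,\gamma)$ with $N(A,\lambda)$ as in the definition. By the assumption on $x$, the chain $\Lambda_\bullet$ satisfies \eqref{stable} for $F=\gamma$. In particular, $\Lambda_0$ is the Dieudonn\'e module of an abelian variety $A_0$ over $\BF_p$, related to $A$ by a quasi-isogeny which is an isomorphism away from $p$. The induced $\BQ$-polarization of $A_0$ is perfect on the Dieudonn\'e module and on all Tate modules. Hence it is a principal polarization. The chain $\Lambda_\bullet$ provides the level structure.
\end{proof}

\section{Characteristic polynomials in an Iwahori coset}\label{local}

Fix $x\in\CW$ and a representative $\dot x$. For $c\in\BQ_p^\times$ we put
$$
\ord(ce_j)=j+2g\val(c),
$$
and we put $\ord(0)=\infty$. Thus $ce_j\in\Lambda_i$ if and only if $\ord(ce_j)>i$. Non-zero vectors on different coordinate lines have different orders, since these are distinct modulo $2g$. If $y$ and $z$ lie on coordinate lines and $\psi(y,z)\neq 0$, then
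\begin{equation}\label{ordsum}
\ord(y)+\ord(z)=2g+1+2g\val\psi(y,z).
\end{equation}

The element $\dot x$ permutes the $2g$ coordinate lines. This permutation commutes with the fixed point free involution $\iota$ which exchanges $\BQ_pe_j$ and $\BQ_pe_{2g+1-j}$. The orbits of the group generated by the two permutations decompose $V$ into an orthogonal sum of $\dot x$-stable subspaces, which we call \emph{blocks}. There are two kinds.
\begin{itemize}
\item A \emph{split block} is $U=L\oplus L'$, where $L$ and $L'$ are spanned by two cycles of $\dot x$ which are exchanged by $\iota$. Both are Lagrangian in $U$. If $n=\dim L$, then $\dot x^n$ acts on $L$ by a scalar, of valuation $d$ say. The slopes of $\dot x$ on $U$ are $d/n$ and $1-d/n$. We name $L$ and $L'$ so that $d\leq n/2$.
\item A \emph{non-split block} $U$ is spanned by one cycle which is stable under $\iota$. Its length is even, say $2n$, and $\iota$ acts on it as $\dot x^n$.
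\end{itemize}
For a block $U$, let $I_U$ be the group of elements of $\mathrm{Sp}(U)$ which stabilize all $\Lambda_i\cap U$. The product of the groups $I_U$ is contained in $I$.

For a monic polynomial $P\in\BQ_p[T]$ with $P(0)\neq 0$, let $H(P)$ be the following polarized isocrystal over $\BF_p$. It is the sum of $\BQ_p[T]/(P)$ and its dual, with the standard alternating form, and with $F=T\oplus p\,({}^tT)^{-1}$. A polarized isocrystal is isomorphic to $H(P)$ if and only if it is the direct sum of two $F$-stable Lagrangians, one of which is isomorphic to $\BQ_p[T]/(P)$.

The next two lemmas place a companion matrix inside $I_U\dot x$. The matrices are those of Steinberg's cross-section \cite{St}. The point is to start the cycle at the right place, as in the cycle lemma of combinatorics.

\begin{lemma}\label{split}
Let $U$ be a split block with invariants $n$ and $d$. Let $P\in\BQ_p[T]$ be monic of degree $n$, with all roots of valuation $d/n$. Then there exists $u\in I_U$ such that $(U,\psi,u\dot x)\simeq H(P)$.
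\end{lemma}

\begin{proof}
Let $z_0\neq 0$ lie on a coordinate line in $L$, and put $z_i=\dot x^iz_0$. Then $z_n=\varepsilon z_0$ with $\val(\varepsilon)=d$. Hence the function
$$
h(i)=\ord(z_i)-2g\,id/n
$$
has period $n$. Replacing $z_0$ by a suitable $z_i$, we may assume that $h$ takes its minimum at $0$.

Write $P=T^n+c_{n-1}T^{n-1}+\ldots+c_0$. Then $\val(c_0)=d$ and $\val(c_i)\geq d-id/n$. Define $u$ on $L$ by
$$
uz_0=-\varepsilon^{-1}\sum_{i=0}^{n-1}c_iz_i,\qquad uz_i=z_i\quad(0<i<n).
$$
The coefficient of $z_0$ in $uz_0$ is a unit. For $0<i<n$ we have
$$
\ord(\varepsilon^{-1}c_iz_i)\geq h(i)\geq h(0)=\ord(z_0).
$$
Thus $u$ maps each $\Lambda_j\cap L$ into itself and has unit determinant, so it stabilizes $\Lambda_j\cap L$. Extend $u$ to $L'$ as the contragredient. Since $\Lambda_j\cap L'$ is dual to $\Lambda_{-j}\cap L$, we obtain an element of $I_U$. In the basis $z_0,\ldots,z_{n-1}$, the restriction of $u\dot x$ to $L$ is the companion matrix of $P$.
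\end{proof}

\begin{lemma}\label{nonsplit}
Let $U$ be a non-split block of dimension $2n$. Then all slopes of $\dot x$ on $U$ are equal to $1/2$. Let
\begin{equation}\label{shape}
f=T^{2n}+a_1T^{2n-1}+\ldots+a_nT^n+pa_{n-1}T^{n-1}+\ldots+p^{n-1}a_1T+p^n,
\end{equation}
with $a_i\in\BQ_p$ and $\val(a_i)\geq i/2$. Then there exists $u\in I_U$ such that $u\dot x$ has characteristic polynomial $f$ on $U$.
\end{lemma}

\begin{proof}
Let $z_0\neq0$ lie on a coordinate line in $U$, and put $z_i=\dot x^iz_0$ and $c=\psi(z_0,z_n)\neq 0$. For $0\leq i<j<2n$ we have $\psi(z_i,z_j)=0$ unless $j=i+n$. Moreover $\psi(z_i,z_{i+n})=p^ic$ for all $i$. Taking $i=n$ gives $z_{2n}=-p^nz_0$, which proves the first assertion.

The function $h(i)=\ord(z_i)-gi$ has period $2n$. As before, we may assume that it takes its minimum at $0$. By \eqref{ordsum}, the sum $h(i)+h(i+n)$ is independent of $i$. Hence $h$ takes its maximum at $n$. Define
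\begin{align*}
uz_0&=z_0+\sum_{i=1}^np^{-i}a_iz_i,\\
uz_i&=z_i&&(0<i\leq n),\\
uz_{n+i}&=z_{n+i}-a_iz_n&&(0<i<n).
\end{align*}
Then $u$ is symplectic. Indeed, the only pairing which needs a computation is
$$
\psi(uz_0,uz_{n+i})=-a_ic+p^{-i}a_i\cdot p^ic=0\qquad(0<i<n).
$$
Furthermore,
\begin{align*}
\ord(p^{-i}a_iz_i)&\geq h(i)\geq\ord(z_0),\\
\ord(a_iz_n)&\geq h(n)+g(n+i)\geq\ord(z_{n+i}).
\end{align*}
Hence $u\in I_U$.

Put $\gamma=u\dot x$. Then $z_i=\gamma^iz_0$ for $0\leq i\leq n$. For $0<i<n$ we have $z_{n+i}=\gamma z_{n+i-1}+a_iz_n$, and therefore
$$
z_{n+i}=(\gamma^i+a_1\gamma^{i-1}+\ldots+a_i)\gamma^nz_0 .
$$
So $z_0$ is a cyclic vector for $\gamma$. The remaining relation $\gamma z_{2n-1}=-p^nuz_0$ now reads $f(\gamma)z_0=0$.
\end{proof}

\section{Polarizations}

Let $f$ be an irreducible Weil polynomial without real roots, and let $\pi$ be a root. Then $K=\BQ(\pi)$ is a CM field, with $\bar\pi=p/\pi$. Let $K^+$ be its maximal totally real subfield. By Honda--Tate theory \cite{Ta}, there is an abelian variety $A$ over $\BF_p$ whose Frobenius has characteristic polynomial $f$, and $\End(A)\otimes\BQ=K$. Here it matters that the base is the prime field: the local invariants of the endomorphism algebra at the places above $p$ are then zero.

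\begin{definition}
An irreducible Weil polynomial is \emph{good} if it has no real root and $K/K^+$ is ramified at some finite place not above $p$. A Weil polynomial is \emph{good} if it is a product of distinct good irreducible ones. The empty product is allowed.
\end{definition}

Howe proved that ramification in $K/K^+$ implies the existence of a principally polarized variety in the isogeny class \cite{Ho}. We need a version of this criterion in which the form at $p$ is prescribed.

\begin{proposition}\label{good}
A polarized isocrystal $(N,\psi,F)$ over $\BF_p$ is realizable if the characteristic polynomial $f$ of $F$ is a good Weil polynomial.
\end{proposition}

\begin{proof}
The adjoint of $F$ is $pF^{-1}$, and the set of roots of each $\BQ$-irreducible factor of $f$ is stable under $\pi\mapsto p/\pi$. Hence the factorization of $f$ over $\BQ$ gives an orthogonal decomposition of $N$, and we may assume that $f$ is irreducible. Let $A$ be as above, let $\lambda$ be any polarization of $A$, and let $v_0\nmid p$ be a finite place of $K^+$ which ramifies in $K$.

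Each of the spaces $V_lA$, $N(A,\lambda)$ and $N$ is free of rank one over $K\otimes\BQ_l$, resp.\ $K\otimes\BQ_p$. Each is the orthogonal sum of its components at the places $v$ of $K^+$. Put $K_v=K\otimes_{K^+}K^+_v$. After the choice of a generator, the form on the component at $v$ is
$$
(y,z)\mapsto\Tr(\xi y\bar z),\qquad \xi\in K_v^\times,\quad\bar\xi=-\xi .
$$
Its isomorphism class is given by $\xi$ modulo norms from $K_v$ to $K_v^+$. Let $\xi_v$ be the element attached to $(A,\lambda)$.

We now specify the element $\xi'_v$ which we would like to have instead. For $v\mid p$, let it be the one attached to $(N,\psi)$. For $v\mid l\neq p$, let it be a generator of the inverse different of $K_v/\BQ_l$ with $\bar\xi'_v=-\xi'_v$. Such a generator exists: we can write $\CO_{K_v}=\CO_{K_v^+}[\theta]$, and then $\theta-\bar\theta$ generates the relative different. For $v\nmid p$, the lattice $\CO_{K_v}$ is self-dual for the form given by $\xi'_v$.

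For almost all $l$, the lattice $T_lA$ is self-dual and $\CO_K$-stable. For these $l$ we use a generator of $T_lA$. Then the elements $a_v=\xi'_v/\xi_v$ are units for almost all $v$. Together with $a_v=1$ at the infinite places, they form an id\`ele of $K^+$. Since $v_0$ is ramified, some unit of $K^+_{v_0}$ is not a norm. Multiplying $\xi'_{v_0}$ by such a unit if necessary, we may assume that our id\`ele lies in the kernel of the quadratic character of $K/K^+$. By class field theory it is then the product of an element $a\in(K^+)^\times$ and the norm of an id\`ele of $K$. In particular, $a$ is totally positive, so $\lambda'=\lambda\circ a$ is a $\BQ$-polarization.

Passing from $\lambda$ to $\lambda'$ multiplies each $\xi_v$ by $a$, modulo norms. Therefore $N(A,\lambda')\simeq(N,\psi,F)$, and each $V_lA$ contains an $\CO_K$-stable lattice which is self-dual for $\lambda'$. For almost all $l$ we may take $T_lA$. These lattices are stable under Frobenius. Hence they are the Tate modules of an abelian variety over $\BF_p$ which is related to $A$ by a quasi-isogeny prime to $p$. This variety, with the $\BQ$-polarization induced by $\lambda'$, realizes $N$.
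\end{proof}

\section{Some Weil polynomials}

We first treat the slope $1/2$.

\begin{lemma}\label{ss}
For every even $n\geq0$ there is a good Weil polynomial of degree $2n$, all of whose roots have valuation $1/2$, and all of whose irreducible factors have degree at least $4$.
\end{lemma}

\begin{proof}
Let $p$ be odd. For $m=2,4,8,\ldots$ consider $T^{2m}+p^m$. We have $1+p^m\equiv2\pmod 4$, so this polynomial becomes Eisenstein at $2$ after the substitution $T\mapsto T+1$. Thus it is irreducible and $2$ is totally ramified in $K$, so it is good. Now use the binary expansion of $n$.

Let $p=2$. For an odd prime $l$, take the minimal polynomial of $\sqrt2\,\zeta_l$. Here $K=\BQ(\sqrt2,\zeta_l)$ has degree $2(l-1)$, and $K/K^+$ is ramified above $l$. So it suffices to write $n$ as a sum of distinct numbers of the form $l-1$. For $n>0$, Bertrand's postulate gives an odd prime $l$ with $n/2<l-1\leq n$. The remainder $n-(l-1)$ is even and smaller than $l-1$, and we conclude by induction.
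\end{proof}

For the other slopes we use polynomials of the kind introduced by Honda and Serre, cf.\ \cite{Ta}. Let $0\leq d<n/2$, and put $m=n-2d$. We call an integer $t$ \emph{admissible} for $(n,d)$ if $t^2<4p^m$ and $p\nmid t$, and if, in case $n$ is even,
\begin{equation}\label{mod4}
b:=2p^{m/2}-t\equiv 3\pmod 4 .
\end{equation}
There are always at least two admissible integers, and one of them can be taken to be $1$ or $-1$. For odd $n$ this is clear. For even $n$, one of $t=\pm1$ satisfies \eqref{mod4}, and at least two of the values $b=3,7,11$ are prime to $p$ and smaller than $4p^{m/2}$. We put
$$
f_{n,d,t}=T^{2n}-p^dt\,T^n+p^n .
$$

\begin{lemma}\label{trinomial}
Let $t$ be admissible for $(n,d)$. Assume either that $\gcd(n,d)=1$, or that $\gcd(n,d)$ is odd and $t=\pm1$. Then $f_{n,d,t}$ is a good irreducible Weil polynomial. It has $n$ roots of valuation $d/n$ and $n$ roots of valuation $1-d/n$.
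\end{lemma}

\begin{proof}
Let $\beta$ be a root of $X^2-tX+p^m$. Then $E=\BQ(\beta)$ is an imaginary quadratic field in which $p$ splits, and $\beta$ is a unit at one prime $\mathfrak p$ above $p$. Put $\alpha=p^d\beta$, which has valuation $d$ at $\mathfrak p$. Then
$$
f:=f_{n,d,t}=(T^n-\alpha)(T^n-\bar\alpha).
$$
Hence $f$ is a Weil polynomial without real roots, and the valuations are as stated.

\smallskip

\noindent\emph{Step 1: $f$ is irreducible.} It suffices to show that $T^n-\alpha$ is irreducible over $E$. By Capelli's theorem \cite[VI, \S9]{La}, this holds unless $\alpha$ is an $r$-th power in $E$ for a prime $r\mid n$, or $4\mid n$ and $\alpha\in-4E^4$. In the second case $d$ would be even, which is excluded. In the first case $r$ divides $d$. Then $r$ is odd, $r\mid m$, $t=\pm1$, and $\beta=\delta^r$ with $\delta\in\CO_E$. Changing the signs of $\beta$ and $\delta$ if necessary, we may assume that $\beta$ has trace $1$. Let $t_0$ be the trace of $\delta$. Its norm is $q=p^{m/r}>1$. By Waring's formula,
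$$
1=\delta^r+\bar\delta^r=t_0^r+\sum_{j=1}^{(r-1)/2}(-1)^j\frac{r}{r-j}\binom{r-j}{j}\,t_0^{r-2j}q^j .
$$
The coefficients in the sum are integers divisible by $r$. It follows that $t_0\mid1$ and $t_0\equiv1\pmod r$, so $t_0=1$. The identity then gives $rq\equiv0\pmod{rq^2}$, a contradiction.

\smallskip

\noindent\emph{Step 2: $K/K^+$ is ramified away from $p$.} It suffices to find a prime $l$ which ramifies in $E$, and a place of $K^+$ above $l$ with odd ramification index. Indeed, we then have $l\neq p$, and all places of $K\supset E$ above $l$ have even ramification index.

If $n=[K^+:\BQ]$ is odd, any prime which ramifies in $E$ will do. Let $n$ be even. The integer $b$ in \eqref{mod4} is positive, odd, prime to $p$, and not a square. Let $l$ be a prime which divides $b$ to an odd power. Since $t^2-4p^m=-b(4p^{m/2}-b)$, the prime $l$ ramifies in $E$. Modulo $l$ we have
$$
f\equiv(T^n-p^{n/2})^2 .
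$$
Thus a square root $\rho\in\bar\BF_l$ of $p$ is a root of $f$ of multiplicity $2l^e$, where $l^e$ is the exact power of $l$ dividing $n$. Write $f(T)=T^nf^+(T+p/T)$, so that $f^+$ is the minimal polynomial of the generator $\pi+\bar\pi$ of $K^+$. Since $T+p/T-2\rho=(T-\rho)^2/T$, the element $2\rho$ is a root of $f^+$ modulo $l$ of odd multiplicity $l^e$. By Hensel's lemma, $f^+$ has a factor of odd degree over the maximal unramified extension of $\BQ_l$. Hence it has an irreducible factor of odd degree over that field. This degree is the ramification index of a place of $K^+$ above $l$.
\end{proof}

\begin{corollary}\label{nonss}
Let $0\leq d<n/2$. There is a good Weil polynomial of degree $2n$, with $n$ roots of valuation $d/n$ and $n$ roots of valuation $1-d/n$.
\end{corollary}

\begin{proof}
Write $(n,d)=(rn_0,rd_0)$ with $r=\gcd(n,d)$. If $r$ is odd, Lemma \ref{trinomial} applies directly. If $r$ is even, take
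$$
f_{n-n_0,\,d-d_0,\,t}\cdot f_{n_0,\,d_0,\,t'} ,
$$
where $t=\pm1$ is admissible for $(n-n_0,d-d_0)$, and $t'\neq t$ is admissible for $(n_0,d_0)$. The two factors are distinct, and both are good and irreducible by the lemma.
\end{proof}

\section{The Newton polygon of a monomial matrix}

\begin{proposition}\label{monomial}
Let $x\in\CW$, and assume that the slopes of $\dot x$ lie in $[0,1]$. Then $I\dot x$ contains a realizable element with the same Newton polygon as $\dot x$.
\end{proposition}

\begin{proof}
It suffices to find, for each block $U$, an element $u\in I_U$ such that $(U,\psi,u\dot x)$ is realizable and has the same slopes as $(U,\psi,\dot x)$. We use the notation of \S\ref{local}.

\smallskip

\noindent\emph{Case 1: $U$ is split and $d<n/2$.} By assumption $d\geq0$. Let $f$ be as in Corollary \ref{nonss}, and let $P\in\BQ_p[T]$ be its factor of slope $d/n$. Then $H(P)$ has characteristic polynomial $f$, so it is realizable by Proposition \ref{good}. Now apply Lemma \ref{split}.

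\smallskip

\noindent\emph{Case 2: $U$ is split and $n=2d$.} Let $d'$ be the even one of the numbers $d$ and $d-1$. Let $f$ be the polynomial of degree $2d'$ given by Lemma \ref{ss}. Choose a polarized isocrystal $(N,\psi_N,F)$ with characteristic polynomial $f$, for instance that of a polarized abelian variety. Both summands of
$$
(N,\psi_N,F)\perp(N,-\psi_N,F)
$$
are realizable by Proposition \ref{good}. The diagonal and the antidiagonal are complementary $F$-stable Lagrangians, and $f$ is separable. Hence this sum is isomorphic to $H(f)$. If $d$ is even, we apply Lemma \ref{split} with $P=f$.

If $d$ is odd, we apply it with $P=(T^2-p)f$. Then $H(P)=H(T^2-p)\perp H(f)$, and we have to realize the first summand. There is an elliptic curve over $\BF_{p^2}$ whose Frobenius is multiplication by $p$ \cite[Theorem 4.1]{Wa}. Its Weil restriction is a principally polarized surface over $\BF_p$, and on the isocrystal of this surface we have $F^2=p$. So $F$ is self-adjoint, and $\psi(Fz,z)=\psi(z,Fz)$ is zero for every vector $z$. The isocrystal is a plane over the field $\BQ_p(\sqrt p)$, and we have just seen that each line in it is an $F$-stable Lagrangian. Hence it is isomorphic to $H(T^2-p)$.

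\smallskip

\noindent\emph{Case 3: $U$ is non-split, of dimension $2n$.} A Weil polynomial of degree $2n$ without real roots has the shape \eqref{shape}. If its roots have valuation $1/2$, then $\val(a_i)\geq i/2$. Hence for even $n$ we conclude by Lemmas \ref{ss} and \ref{nonsplit} and Proposition \ref{good}.

Let $n$ be odd, and let $f$ be the polynomial of degree $2(n-1)$ given by Lemma \ref{ss}. By Lemma \ref{nonsplit} there is $\gamma\in I_U\dot x$ with characteristic polynomial $(T^2+p)f$. Accordingly, $(U,\psi,\gamma)=N_0\perp N_1$, where $N_0$ is a line over $\BQ_p(\sqrt{-p})$. There is an elliptic curve over $\BF_p$ with characteristic polynomial $T^2+p$. Its polarized isocrystal is obtained from $N_0$ by multiplying the form by some $w\in\BQ_p^\times$. Since $p$ is a norm from $\BQ_p(\sqrt{-p})$, we may take $w$ to be a unit. By Proposition \ref{good}, the summand $N_1$ stays realizable when its form is multiplied by $w$. Hence $(U,w\psi,\gamma)$ is realizable.

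Let $\eta$ be a diagonal similitude of $U$ with unit entries and multiplier $w$. It is an isomorphism from $(U,w\psi,\gamma)$ to $(U,\psi,\eta\gamma\eta^{-1})$. Now $\eta$ normalizes $I_U$, and $\eta\dot x\eta^{-1}\dot x^{-1}$ is a diagonal symplectic matrix with unit entries. Therefore $\eta\gamma\eta^{-1}\in I_U\dot x$, and this element has the required properties.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofmain}

An element $y\in\widetilde W$ is called \emph{straight} if $\ell(y^r)=r\ell(y)$ for all $r\geq1$. We use the following theorem of He and Nie \cite{HN}, cf.\ also \cite[\S2]{He1}.

\begin{theorem}\label{henie}
Let $x\in\widetilde W$. There is a sequence $x=x_0,x_1,\ldots,x_m$, with $x_{i+1}=s_ix_is_i$ for some $s_i\in S$ and with $\ell(x_{i+1})\leq\ell(x_i)$, which ends in an element $x_m=wy$ of the following form. The element $w$ lies in a finite subgroup $W_J$ generated by a subset $J\subset S$. The element $y$ is straight, is of minimal length in $W_JyW_J$, and satisfies $yJy^{-1}=J$. \qed
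\end{theorem}

Fix a perfect field $k$ of characteristic $p$. For $x\in\CW$, let $B(x)$ be the set of those Newton polygons with slopes in $[0,1]$ which occur for $b\sigma$ with $b\in I_kxI_k$. Let $R(x)$ be the set of Newton polygons of realizable elements of $IxI$.

\begin{proposition}\label{reduction}
We have $B(x)=R(x)$ for all $x\in\CW$.
\end{proposition}

\begin{proof}
The inclusion $R(x)\subset B(x)$ is clear. We prove the other one in three steps.

\smallskip

\noindent\emph{Step 1.} Let $x=wy$ be as at the end of Theorem \ref{henie}. Let $P_J=I_kW_JI_k$, which is a bounded subgroup of $G(L_k)$. By \eqref{rule} and the properties of $y$,
$$
I_kxI_k\subset P_J\cdot I_kyI_k=I_kyI_k\cdot P_J,\qquad (I_kyI_k)^r=I_ky^rI_k .
$$
Hence for $b\in I_kxI_k$ the matrix $b\,\sigma(b)\cdots\sigma^{r-1}(b)$ lies in $P_J\,\dot y^rI_k$. The valuations of its elementary divisors therefore differ from those of $\dot y^r$ by an amount which is bounded independently of $r$. The slopes of $b\sigma$ are the limits of these valuations divided by $r$, cf.\ \cite[\S1.4]{Ka}. So all $b\in I_kxI_k$ give the same Newton polygon, namely that of $\dot x$. By Proposition \ref{monomial}, $B(x)\subset R(x)$.

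\smallskip

\noindent\emph{Step 2.} Let $x\in\CW$ and $s\in S$, and let $Z$ stand for either $B$ or $R$. We claim that
\begin{equation}\label{recursion}
Z(x)=\begin{cases}
Z(sxs)&\text{if }\ell(sxs)=\ell(x),\\
Z(sxs)\cup Z(sx)&\text{if }\ell(sxs)=\ell(x)-2 .
\end{cases}
\end{equation}
Suppose first that $\ell(sx)<\ell(x)$. Then $I_kxI_k=I_ksI_k\cdot I_ksxI_k$. For $a\in I_ksI_k$ and $c\in I_ksxI_k$, the product $ac$ is $\sigma$-conjugate under $G(L_k)$ to $c\,\sigma(a)$. Since $\sigma$ maps $I_ksI_k$ onto itself, the sets $I_kxI_k$ and $I_ksxI_k\cdot I_ksI_k$ meet the same $\sigma$-conjugacy classes. Now \eqref{rule} gives \eqref{recursion} for $B$. The same argument over $\BF_p$ concerns conjugacy under $G(\BQ_p)$, which preserves realizability. It gives \eqref{recursion} for $R$.

There remains the case where $\ell(sx)>\ell(x)$ and $\ell(sxs)=\ell(x)$. If $\ell(xs)<\ell(x)$, we apply the above to $sxs$ in place of $x$. If $\ell(xs)>\ell(x)$, then $sxs=x$ by the exchange condition. This proves the claim.

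\smallskip

\noindent\emph{Step 3.} We argue by induction on $\ell(x)$. Choose a sequence as in Theorem \ref{henie}. If the length is constant along it, then $B(x)\subset R(x)$ by \eqref{recursion} and Step 1. Otherwise let $i$ be the first index with $\ell(x_{i+1})<\ell(x_i)$. By \eqref{recursion},
$$
Z(x)=Z(x_i)=Z(x_{i+1})\cup Z(s_ix_i)
$$
for both $Z=B$ and $Z=R$. The two elements on the right are shorter than $x$, so the induction hypothesis applies to them.
\end{proof}

We can now prove Theorem \ref{main}. Take a point of $\CA_{g,I}$ over an algebraically closed field $k$, with KR type $x$ and Newton polygon $\nu$. Then $\nu\in B(x)=R(x)$, and Lemma \ref{points} gives a point over $\BF_p$ with the same two invariants. This proves (ii).

For (i) and (iii) we use the following known fact: every EO stratum, and more generally every EKOR stratum, is the image of a single KR stratum under the forgetful morphism from $\CA_{g,I}$. For EO strata, see \cite{EG} and \cite{GHo}. The KR stratum in question parametrizes the final filtrations of \cite{Oo}. For EKOR strata, see \cite[\S\S6--7]{HR}. Given a geometric point of an EO or EKOR stratum, lift it to the corresponding KR stratum. By (ii), this KR stratum has a point over $\BF_p$ with the same Newton polygon. Its image is the required point. \qed

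\section{Proof of Theorem \ref{second}}

Let $M$ be the free $\BZ_p$-module with basis $m_1,\ldots,m_4$. Equip it with the alternating form for which $\psi(m_1,m_3)=\psi(m_2,m_4)=1$, and $\psi(m_i,m_j)=0$ for the other pairs $i<j$. Define
$$
\pi m_1=m_2,\qquad \pi m_2=m_3,\qquad \pi m_3=pm_4-3pm_2,\qquad \pi m_4=-pm_1 .
$$
Then $\pi$ is a similitude with multiplier $p$, we have $pM\subset\pi M\subset M$, and the characteristic polynomial of $\pi$ is $T^4+3pT^2+p^2$. Thus $(M,\pi)$ is the Dieudonn\'e module of a principally quasi-polarized supersingular $p$-divisible group $X$ over $\BF_p$.

Let $\breve M=M\otimes W(\bar\BF_p)$, with $F=\pi\otimes\sigma$, and put $\tau=p^{-1}F^2$. Then
$$
M^+:=\breve M+\tau\breve M=\langle m_1,\,m_2,\,p^{-1}m_3,\,m_4\rangle
$$
satisfies $\tau M^+=M^+$, and $FM^+=\langle pm_1,m_2,m_3,m_4\rangle\subset\breve M$. The plane $Q=M^+/FM^+$ has the basis $m_1,\,p^{-1}m_3$. Let $D=\breve M/FM^+$. The lines $D$, $\tau D$ and $\tau^2D$ in $Q$ are spanned by
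$$
m_1,\qquad p^{-1}m_3,\qquad m_1+3p^{-1}m_3 .
$$
In particular, they are distinct. The linear map $\theta=p^{-1}\pi^2$ acts on $Q$ with characteristic polynomial $T^2+3T+1$, and it sends $\tau^iD$ to $\tau^{i+1}D$ for all $i$.

Suppose that $A$ is an abelian surface over $\BF_p$ whose Dieudonn\'e module over $\bar\BF_p$ is isomorphic to $(\breve M,F)$. The Frobenius endomorphism of $A$ gives a linear map $\pi'$ of $\breve M$, which commutes with $F$ and satisfies $\pi'\breve M=F\breve M$. Its characteristic polynomial is a Weil polynomial $T^4+a_1T^3+a_2T^2+pa_1T+p^2$. Since $A$ is supersingular, $p$ divides $a_1$ and $a_2$. But $|a_1|\leq4\sqrt p<p$, so $a_1=0$. Hence $\theta'=p^{-1}\pi'^2$ satisfies
$$
\theta'^2+c\,\theta'+1=0,\qquad c=a_2/p\in\BZ .
$$
The complex roots of $T^2+cT+1$ have absolute value $1$, so $|c|\leq2$.

Now $\theta'$ commutes with $F$, and $\theta'\breve M=\tau\breve M$. Therefore $\theta'$ acts on $Q$, and it too sends $\tau^iD$ to $\tau^{i+1}D$. An element of $\mathrm{PGL}_2$ is determined by its effect on three distinct lines. Hence $\theta'=\kappa\theta$ on $Q$, for some scalar $\kappa$. In particular, $\theta'$ is not a scalar on $Q$, so its characteristic polynomial there is $T^2+cT+1$. Comparing determinants gives $\kappa=\pm1$, and comparing traces gives $c\equiv\pm3\pmod p$. This is impossible for $|c|\leq2$ and $p\geq17$. \qed

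\end{document}
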